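\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UDP}{\textsf{UUDP-MIN}}
\newcommand{\SMP}{\textsf{SMP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Item}{\mathbf{I}}
\newcommand{\Con}{\mathbf{C}}
\newcommand{\iset}{\mathcal{I}}
\newcommand{\cset}{\mathcal{C}}
\newcommand{\rset}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\hub}{\operatorname{hub}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\poly}{\operatorname{poly}}

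\title{Geometric Pricing: The Right Approximation Ratio Is $(\log n)^{\Theta(d)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items, each described by $d$ numerical attributes. Every consumer has a budget and a minimum requirement for each attribute, and she looks only at the items that meet all her requirements. How well can the seller set prices in polynomial time?

Chalermsook, Elbassioni, Nanongkai and Sun introduced this \emph{geometric pricing} problem and gave $\tilde O_d(n^{1-1/4^{d-1}})$-approximation algorithms for min-buying and for single-minded consumers. The ratio was later lowered to $\tilde O(\sqrt n)$ by an algorithm that does not use the geometry. We obtain the ratios $(1+\log_2 n)^d$ for min-buying consumers and $4(1+\log_2 n)^{d+1}$ for single-minded consumers.

We also show that these exponents are optimal up to an additive constant. For every fixed $d\ge4$, neither version can be approximated within $\log^{d-3-\epsilon}n$ unless $\NP$ has quasi-polynomial time algorithms, and both are $\NP$-hard to approximate within any constant. Unless $\mathsf P=\NP$, this refutes the conjecture that a ratio depending only on $d$ is achievable.
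\end{abstract}

\section{Introduction}

An instance of geometric pricing consists of a set $\iset$ of $n$ items, in unlimited supply, and a list $\cset$ of $m$ consumers. Items and consumers are points of $\mathbb R^d_{\ge0}$. Consumer $\Con$ has a rational budget $B_\Con\ge0$ and the \emph{consideration set}
\[
S_\Con=\{\Item\in\iset:\ \Con[j]\le\Item[j]\text{ for all }j\in[d]\}.
\]
The seller chooses prices $p:\iset\to\mathbb R_{\ge0}$. In the \emph{uniform-budget unit-demand min-buying} problem ($d$-\UDP), the bill of $\Con$ is $\min_{\Item\in S_\Con}p(\Item)$. In the \emph{single-minded} problem ($d$-\SMP), it is $\sum_{\Item\in S_\Con}p(\Item)$. She pays her bill if it is at most $B_\Con$, and pays nothing otherwise. We write $\opt$ for the maximum total payment. All logarithms are to base $2$.

Even with arbitrary consideration sets, both problems have $O(\log m+\log n)$-approximation algorithms~\cite{AFMZ,GHKKKM}. Since consumers may vastly outnumber items, one also wants a guarantee in terms of $n$ alone. Chalermsook, Elbassioni, Nanongkai and Sun~\cite{CENS} proposed the geometric model for this purpose, and their main theorem gives the ratio $\tilde O_d(n^{1-1/4^{d-1}})$. Soon afterwards, Chalermsook, Laekhanukit and Nanongkai~\cite{CLN-FOCS} achieved $\tilde O(\sqrt n)$ for arbitrary consideration sets, and showed that the exponent $1/2$ is optimal there under the Exponential Time Hypothesis. As far as we know, $\tilde O(\sqrt n)$ has remained the best polynomial-time guarantee in terms of $n$ for every fixed $d\ge2$, and no super-constant hardness was known for any fixed $d$.

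Three possible ratios are singled out in the open problems of~\cite{CENS}: $\log^{O(d)}n$, $O_d(\log^{1-\epsilon(d)}m)$, and a function $f(d)$ of the dimension alone, which the authors expected to be achievable. We achieve the first and rule out the other two under standard assumptions.

\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:alg}
Let $L=\lfloor\log n\rfloor+1$. There are deterministic algorithms with approximation ratio $L^d$ for $d$-\UDP{} and $4L^{d+1}$ for $d$-\SMP. They run in polynomial time, even when $d$ is part of the input.
\end{theorem}

The algorithm of~\cite{CENS} removes one dimension at a time and loses a polynomial factor at each step. We keep all the dimensions. Using dyadic grids, we cover the input by $L^d$ sub-instances in which every consumer can be moved to the position of an item. In such a sub-instance, conflicts between candidate prices form a partial order, so a maximum-weight antichain gives good prices.

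\paragraph{Hardness}
Our second theorem shows that one logarithmic factor per dimension is necessary.

\begin{theorem}\label{thm:hard}
Fix $d\ge4$ and $\epsilon\in(0,1)$. The following hold for both $d$-\UDP{} and $d$-\SMP.
\begin{enumerate}
\item[(a)] Approximation within any constant factor is $\NP$-hard.
\item[(b)] Unless $\NP\subseteq\mathsf{DTIME}(2^{\poly\log N})$, where $N$ is the input length, no polynomial-time algorithm has ratio $O(\log^{d-3-\epsilon}n)$, and none has ratio $O(\log^{1-\epsilon}(m+n))$.
\end{enumerate}
\end{theorem}

In the known hard instances a consumer looks at $k$ essentially unrelated items, and the gap grows with $k$. The embedding of such instances in~\cite{CENS} uses a dimension that also grows with $k$. We instead regard the $k$ items as players in a game and split the question of player $j$ into two shares $a_j,b_j$. The share $a_j$ is also shown to all later players, and $b_j$ to all earlier ones. We prove that this extra information barely helps. Each player now sees a prefix of one string and a suffix of another, a pattern that fits in four dimensions. Finally we take a graph power in which every further factor costs only one more dimension. Table~\ref{tab} compares the old and new bounds.

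\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{CENS} & \cite{CLN-FOCS} & \textbf{This paper}\\
\hline
$d$-\UDP, upper bound & $\tilde O(n^{1-1/4^{d-1}})$ & $\tilde O(\sqrt n)$ & $O(\log^d n)$\\
$d$-\SMP, upper bound & $\tilde O(n^{1-1/4^{d-1}})$ & $\tilde O(\sqrt n)$ & $O(\log^{d+1}n)$\\
Both, lower bound ($d\ge4$) & \textsf{APX}-hard & & $\log^{d-3-\epsilon}n$\\
\hline
\end{tabular}
\caption{Polynomial-time approximability for fixed $d$.}\label{tab}
\end{table}

\subsection{Related Work}

For $d=2$, both problems have quasi-polynomial time approximation schemes~\cite{CENS}, and the highway problem, a special case of $2$-\SMP, has a \textsf{PTAS}~\cite{GR}. The framework of consideration-preserving decompositions is from~\cite{CENS}. Dyadic decomposition is the standard range-tree device~\cite{Bentley}, used for highway pricing by Balcan and Blum~\cite{BB}. Closest to our use of it is the work of Tomon~\cite{Tomon}, who colors graphs defined by coordinatewise comparisons by reducing them to comparability graphs at a polylogarithmic cost.

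Our reduction also builds on known ideas. The basic game is a version of the FGLSS graph~\cite{FGLSS}. Geometrically spaced budgets were used to encode independent sets in~\cite{BK,CCKK,CLN-FOCS}. Graph products are a classical way to amplify gaps and were applied to pricing in~\cite{CLN-SODA}. The prefix--suffix pattern underlies lower bounds for rectangles~\cite{Chazelle,PT} and multilayered PCPs~\cite{DGKR}. Hiding a value in the two inputs of a two-source extractor~\cite{CG} is the idea of leakage-resilient storage~\cite{DDV}. Our tests by positive parts, and their approximation by polynomials, come from proofs of the dense model theorem~\cite{Gowers,RTTV}.

Elbassioni, Gajjala and Ray~\cite{EGR} recently used the Unique Games theorem to rule out constant ratios for some geometric covering problems, including hitting boxes in $\mathbb R^3$. Our proof takes a different route and does not use Unique Games. A combinatorial separation between dominance relations in dimensions three and four appears in~\cite{COZ}.

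\section{Polylogarithmic Approximation Algorithm (Proof of Theorem~\ref{thm:alg})}

We delete consumers with zero budget or an empty consideration set. In each coordinate, we replace the value of an item by its rank among the distinct item values, and the value of a consumer by the rank of the least item value that is at least hers. All points now lie in $[n]^d$, and the consideration sets are unchanged. The price $\infty$ stands for any number above all budgets.

We use one known algorithm: a maximum-weight antichain of a poset with nonnegative rational weights can be found in polynomial time. This is the weighted independent set problem in a comparability graph, which is perfect~\cite{GLS}.

\subsection{Decomposition into Poset Instances}

\begin{definition}
A \emph{poset instance} is an instance together with a poset $(Z,\le)$ of \emph{hubs} and a map $\hub$ from consumers and items to $Z$, such that every hub has at least one item, and
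\[
\Item\in S_\Con\iff\hub(\Con)\le\hub(\Item).
\]
\end{definition}

\begin{lemma}\label{lem:decomp}
In polynomial time we can find at most $L^d$ poset instances $(\cset_\ell,\iset_\ell)$, with $\cset_\ell\subseteq\cset$ and $\iset_\ell\subseteq\iset$, such that the following holds. Whenever $\Item\in S_\Con$, one of these instances contains both $\Con$ and $\Item$ and gives them the same hub.
\end{lemma}

\begin{proof}
For $\ell\in\{0,\dots,L-1\}^d$, consider the grid of points $z$ such that $z[j]$ is an odd multiple of $2^{\ell_j}$ for every $j$. Attach a consumer $\Con$, respectively an item $\Item$, to $z$ if for all $j$
\[
z[j]-2^{\ell_j}<\Con[j]\le z[j],\qquad\text{respectively}\qquad z[j]\le\Item[j]<z[j]+2^{\ell_j}.
\]
Each is attached to at most one grid point. The hubs are the grid points with an attached item, ordered coordinatewise. The sets $\cset_\ell$ and $\iset_\ell$ consist of the consumers and items attached to hubs.

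Let $\Con$ be attached to $z$ and $\Item$ to $z'$. If $z\le z'$, then $\Con\le z\le z'\le\Item$. Otherwise $z[j]\ge z'[j]+2^{\ell_j+1}$ for some $j$, and then
$\Con[j]>z[j]-2^{\ell_j}\ge z'[j]+2^{\ell_j}>\Item[j]$.
So this is a poset instance.

Now let $\Item\in S_\Con$. For each $j$, choose an integer $z[j]$ in the interval $[\Con[j],\Item[j]]$ that is divisible by the largest possible power of two, say $2^{\ell_j}$. Then $\ell_j\le L-1$, and $z[j]$ is an odd multiple of $2^{\ell_j}$. The numbers $z[j]\pm2^{\ell_j}$ are multiples of $2^{\ell_j+1}$, so they lie outside the interval. Hence both $\Con$ and $\Item$ are attached to $z$. We build the instances only for the at most $mn$ vectors $\ell$ that arise in this way.
\end{proof}

\subsection{Pricing a Poset Instance}

Let $N_z(b)$ be the number of consumers at hub $z$ whose budget is at least $b$. For $x$ at most the largest budget, let $\overline x$ be the least budget that is at least $x$. Note that $N_z(\overline x)=N_z(x)$.

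\begin{lemma}\label{lem:udp}
On poset instances, \UDP{} can be solved optimally in polynomial time.
\end{lemma}

\begin{proof}
Consider the pairs $(z,b)$ of a hub and a budget value, with weight $bN_z(b)$. Put $(z,b)\sqsubset(z',b')$ if $z\le z'$ and $b>b'$. This is a strict partial order.

An antichain has at most one pair for each hub. For each of its pairs $(z,b)$, price the items of $z$ at $b$. Price all other items at $\infty$. For such a pair, the bill of every consumer at $z$ is exactly $b$, so the revenue is at least the weight of the antichain.

Conversely, given prices $p$, let $g(z)=\min\{p(\Item):\hub(\Item)\ge z\}$. The revenue is $\sum_zg(z)N_z(g(z))$. Since $g$ is nondecreasing, the pairs $(z,\overline{g(z)})$ with $N_z(g(z))>0$ form an antichain, and its weight is at least the revenue. A maximum-weight antichain therefore gives optimal prices.
\end{proof}

For single-minded consumers, it is enough to compete with what each consumer spends on the items of her own hub.

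\begin{lemma}\label{lem:smp}
Given a poset instance of \SMP{} with at most $n$ items, we can find in polynomial time prices whose revenue is at least
\[
\frac1{4L}\sum_{z\in Z}x_zN_z(X_z)\quad\text{for every }x\in\mathbb R_{\ge0}^Z,\qquad\text{where }X_z=\sum_{z'\ge z}x_{z'}.
\]
\end{lemma}

\begin{proof}
Consider the pairs $(z,e)$, where $z$ is a hub and $e=\lfloor\log b\rfloor$ for some budget $b$, with weight $2^eN_z(2^e)$. Put $(z,e)\le(z',e')$ if $z\le z'$ and $e\le e'$. For each residue modulo $L$, compute a maximum-weight antichain among the pairs whose $e$ has that residue, and keep the heaviest of these antichains. For each of its pairs $(z,e)$, price one item of $z$ at $2^{e-1}$. All other items are free.

If $(z,e)$ and $(z',e')$ are distinct chosen pairs with $z\le z'$, then $z\ne z'$ and $e'\le e-L$. As $n<2^L$, the bill of a consumer at $z$ lies between $2^{e-1}$ and $2^{e-1}+n2^{e-L-1}\le2^e$. So the revenue is at least half the weight of the antichain.

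It remains to exhibit an antichain, with no restriction on residues, of weight at least $\frac12\sum_zx_zN_z(X_z)$. For each $z$ with $N_z(X_z)>0$, let $e(z)=\lfloor\log\overline{X_z}\rfloor$. Then $X_z<2^{e(z)+1}$ and $N_z(2^{e(z)})\ge N_z(X_z)$. Draw one number $\theta$ uniformly from $[0,2)$, and select $(z,e(z))$ if
\begin{equation}\label{eq:select}
X_z-x_z\le\theta\,2^{e(z)}<X_z.
\end{equation}
This has probability $x_z/2^{e(z)+1}$, so the expected selected weight is at least $\frac12\sum_zx_zN_z(X_z)$.

Suppose that two selected pairs have $z<z'$ and $e(z)\le e(z')$. From $X_{z'}\le X_z-x_z$ we get $e(z')\le e(z)$, so the two exponents are equal. But the intervals in~\eqref{eq:select} for $z$ and $z'$ are disjoint, a contradiction. Thus the selected pairs always form an antichain.
\end{proof}

\subsection{Algorithm}

\paragraph{\underline{Step 1:} Decomposing}
Compute the poset instances of Lemma~\ref{lem:decomp}.

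\paragraph{\underline{Step 2:} Pricing the parts}
Apply Lemma~\ref{lem:udp} or Lemma~\ref{lem:smp} to each $(\cset_\ell,\iset_\ell)$. Give the items outside $\iset_\ell$ the price $\infty$ for \UDP{} and the price $0$ for \SMP. This does not change the payments of the consumers in $\cset_\ell$. Return the best of these price functions.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $p^*$ be an optimal price function. In \UDP, a consumer who buys $\Item$ under $p^*$ pays the same amount in any sub-instance that contains both her and $\Item$. Hence the optima of the sub-instances sum to at least $\opt$, and the best of them is at least $\opt/L^d$.

In \SMP, let $x^\ell_z$ be the total $p^*$-price of the items at hub $z$ of instance $\ell$, and define $X^\ell_z$ and $N^\ell_z$ accordingly. Now $\opt$ is the sum of $p^*(\Item)$ over the pairs $(\Con,\Item)$ such that $\Con$ buys and $\Item\in S_\Con$. Each such pair shares a hub $z$ in some instance $\ell$, and there $X^\ell_z\le\sum_{\Item'\in S_\Con}p^*(\Item')\le B_\Con$. Therefore
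\[
\opt\le\sum_\ell\sum_zx^\ell_z\,N^\ell_z(X^\ell_z).
\]
By Lemma~\ref{lem:smp}, some instance yields revenue at least $\opt/(4L^{d+1})$.
\end{proof}

\section{Hardness (Proof of Theorem~\ref{thm:hard})}\label{sec:hard}

We reduce from 3SAT. A \emph{term} is a nonempty conjunction of literals. Our starting point is a consequence of the PCP of Samorodnitsky and Trevisan~\cite{ST}, derived in Appendix~\ref{app:pcp}.

\begin{lemma}\label{lem:pcp}
Fix an integer $h\ge2$. For an integer $r\ge1$, put $\Gamma=2^{(h^2-2)r}$ and $q=(h^2+2h)r$. Given a 3CNF formula $\varphi$ of size $\nu$, in time $\nu^{O(r)}$ we can either determine that $\varphi$ is unsatisfiable, or compute an integer $k$ with $\Gamma\le k\le2^q$ and a list $W$ of terms, each with at most $q$ literals, such that:
\begin{itemize}
\item if $\varphi$ is satisfiable, some assignment satisfies at least a $\Gamma/k$ fraction of $W$;
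\item otherwise, every assignment satisfies at most a $2/k$ fraction of $W$.
\end{itemize}
\end{lemma}

Repeated terms count as different elements of $W$. We turn $W$ into a game, the game into a weighted graph, and a power of that graph into a pricing instance.

\subsection{The Basic Game}

For a literal $\lambda$, let $W(\lambda)$ be the set of terms containing $\lambda$. If there are none, let $W(\lambda)=\{\bot\}$ for a dummy symbol $\bot$. To draw a \emph{challenge} to a term $w$, pick a uniformly random literal $\lambda$ of $w$ and return a uniformly random element of $W(\neg\lambda)$.

The game has players $1,\dots,k$ and rounds $1,\dots,k$. In \emph{round $i$}, the question $w_i$ is uniform in $W$, the questions $w_{i+1},\dots,w_k$ are independent challenges to $w_i$, and $w_j=\bot$ for $j<i$. Player $j$ sees $w_j$ and answers with a bit $f_j(w_j)$. She is not told the round, so $f_j$ is the same in all rounds. Round $i$ is \emph{won} if player $i$ answers $1$ and all players $j>i$ answer $0$. The \emph{value} of the game is the maximum, over all strategies, of the sum of the $k$ winning probabilities.

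\begin{lemma}\label{lem:basic}
If $\varphi$ is unsatisfiable, the basic game has value at most $q^2+2$.
\end{lemma}

\begin{proof}
Let $\mu_j(\lambda)$ be the average of $f_j$ over $W(\lambda)$, and let $P_i(\lambda)=\prod_{j>i}(1-\mu_j(\lambda)/q)$. Given $w_i$, the probability that all later players answer $0$ in round $i$ is at most $P_i(\neg\lambda)$, for every literal $\lambda$ of $w_i$.

Define an assignment $\tau_i$ by making true, in each complementary pair of literals, one with the smaller value of $P_i$. It satisfies $w_i$ with probability at most $2/k$. If it does not, then $w_i$ contains a false literal $\lambda$, and $P_i(\neg\lambda)\le P_i(\lambda)$. Writing $\pi(\lambda)$ for the fraction of terms containing $\lambda$, we get
\[
\Pr[\text{round $i$ is won}]\le\frac2k+\E_{w\in W}\Big[f_i(w)\sum_{\lambda\in w}P_i(\lambda)\Big]
=\frac2k+\sum_\lambda\pi(\lambda)\mu_i(\lambda)P_i(\lambda).
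\]
The quantities $\mu_i(\lambda)P_i(\lambda)=q\,(P_i(\lambda)-P_{i-1}(\lambda))$ sum over $i$ to at most $q$. Also $\sum_\lambda\pi(\lambda)\le q$. The lemma follows.
\end{proof}

\subsection{Splitting the Questions}

For a finite set $A$, a \emph{rectangle} is a possibly empty set $A'\times A''\subseteq A\times A$. Let $\rset(A)$ be the convex hull of the functions $\pm\mathbf 1_R$, where $R$ ranges over all rectangles. We write $g_+=\max(g,0)$, and $\E_D$ for the uniform average over a set $D$.

\begin{definition}
An \emph{$\eta$-encoding} of a finite set $\Sigma$ is a finite set $A$ with pairwise disjoint nonempty sets $D_w\subseteq A\times A$, one for each $w\in\Sigma$, such that
\[
\big|\E_{D_w}[g_+]-\E_{A\times A}[g_+]\big|\le\eta\qquad\text{for all }w\in\Sigma\text{ and }g\in\rset(A).
\]
\end{definition}

\begin{lemma}\label{lem:enc}
Let $|\Sigma|\ge2$, $\kappa=\lceil\log|\Sigma|\rceil$, and let $1/\eta\ge2$ be an integer.
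\begin{enumerate}
\item[(a)] For fixed $\eta$, an $\eta$-encoding of $\Sigma$ can be computed in time $\poly(|\Sigma|)$.
\item[(b)] An $\eta$-encoding with $\log|A|=O(\kappa\log(\kappa/\eta))$ can be computed in time $2^{\poly(\kappa/\eta)}$.
\end{enumerate}
\end{lemma}

Both constructions are deterministic; see Appendix~\ref{app:enc}. From now on, fix an $\eta$-encoding of $\Sigma=W\cup\{\bot\}$ with $\eta=1/(3k^2)$.

In the \emph{split game}, the questions of each round are drawn as before. Then the pairs $(a_j,b_j)$ are drawn uniformly from $D_{w_j}$, independently for $j\in[k]$, and player $j$ sees
\begin{equation}\label{eq:view}
(a_1,\dots,a_j)\quad\text{and}\quad(b_j,\dots,b_k).
\end{equation}
The winning condition and the definition of the value are unchanged. The key point is that only player $j$ sees both $a_j$ and $b_j$.

\begin{lemma}\label{lem:split}
The value of the split game exceeds that of the basic game by at most $1$.
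\end{lemma}

\begin{proof}
For $0\le s\le k$, define a game $H_s$ as follows. Choose a round uniformly from $[k]$ and draw its questions. Independently for each $j$, draw $(a_j,b_j)$ uniformly from $A\times A$ if $j\le s$, and from $D_{w_j}$ if $j>s$. Player $j$ sees $w_j$ together with~\eqref{eq:view}. Strategies are defined on all views, including those of probability zero. Let $\gamma_s$ be the best winning probability in $H_s$.

The split game has value at most $k\gamma_0$. In $H_k$ the pairs are independent of the round and of the questions, so they can be fixed to their best values. Hence $k\gamma_k$ is the value of the basic game. Since $3k^2\eta=1$, it suffices to show that $\gamma_{s-1}\le\gamma_s+3\eta$ for each $s\in[k]$.

Fix the strategies of all players other than $s$ as in an optimal solution of $H_{s-1}$. Let $\Omega$ consist of all random choices except $(a_s,b_s)$, including the round. It has the same distribution in $H_{s-1}$ and $H_s$. Player $s$ sees $(a_s,b_s)$ and
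\[
Y=(w_s,a_1,\dots,a_{s-1},b_{s+1},\dots,b_k),
\]
which is a function of $\Omega$. In both games, $(a_s,b_s)$ is independent of $\Omega$ given $Y$.

Fix $\Omega$ and an answer $\beta\in\{0,1\}$ of player $s$. The earlier players do not see $a_s$, the later players do not see $b_s$, and the winning condition is a conjunction of conditions on single answers. So the pairs $(a_s,b_s)$ that lead to a win form a rectangle. Let $g^Y_\beta\in\rset(A)$ be the expectation of its indicator function over $\Omega$, conditioned on $Y$. If player $s$ responds optimally, the winning probability is
\[
\E_Y\,\E_{D_{w_s}}\big[\max(g^Y_0,g^Y_1)\big]\ \text{ in }H_{s-1},
\qquad
\E_Y\,\E_{A\times A}\big[\max(g^Y_0,g^Y_1)\big]\ \text{ in }H_s.
\]
The first expression equals $\gamma_{s-1}$ and the second is at most $\gamma_s$. Finally,
\[
\max(g^Y_0,g^Y_1)=(g^Y_0)_++2\Big(\frac{g^Y_1-g^Y_0}2\Big)_+
\]
and $(g^Y_1-g^Y_0)/2\in\rset(A)$. So the two expressions differ by at most $3\eta$.
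\end{proof}

\subsection{From the Game to a Graph}

We add to every round independent uniform \emph{padding digits} $c_1,\dots,c_k\in[k]$. An \emph{outcome} is any element $o=(a_j,b_j,c_j)_{j\in[k]}$ of $(A\times A\times[k])^k$.

We define a weighted directed graph $G$. Its vertex set $V$ consists of all pairs $u=(i,o)$ of a \emph{level} $\lev(u)=i\in[k]$ and an outcome. The weight $\omega(u)$ is the probability of $o$ in round $i$, which may be zero. Each level has total weight $1$. Define the strings
\begin{align*}
x(u)&=(a_1,c_1,\dots,a_k,c_k),\\
x_j(u)&=(a_1,c_1,\dots,a_{j-1},c_{j-1},a_j),\qquad y_j(u)=(b_k,b_{k-1},\dots,b_j).
\end{align*}
Fix an order on $A$ and compare strings lexicographically. For $v$ of level $j$, there is an arc $u\to v$ if and only if
\begin{equation}\label{eq:arc}
\lev(u)<j,\qquad y_j(u)=y_j(v),\qquad x_j(u)=x_j(v),\qquad x(v)\le x(u).
\end{equation}
The last condition will save dimensions, and the padding digits make it harmless. A set is \emph{independent} if it spans no arc. Let $\alpha$ be the maximum weight of an independent set of $G$. Each level is independent, so $\alpha\ge1$.

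We need three properties of $G$. The first is the gap.

\begin{lemma}\label{lem:gap}
If $\varphi$ is satisfiable, then $\alpha\ge\Gamma$. Otherwise $\alpha\le q^2+4$.
\end{lemma}

\begin{proof}
The sets $D_w$ are disjoint, so a vertex $u$ of positive weight determines its questions $w_j(u)$. Let $\tau$ satisfy at least a $\Gamma/k$ fraction of $W$. Let $U$ consist of the vertices $u$ of positive weight such that $\tau$ satisfies $w_{\lev(u)}(u)$. Then $\omega(U)\ge\Gamma$. Suppose that $u,v\in U$ have levels $i<j$ and $u\to v$. They agree on $(a_j,b_j)$, so the term $w_j(v)=w_j(u)$ is a challenge to $w_i(u)$. These two terms contain complementary literals, yet $\tau$ satisfies both. This contradiction shows that $U$ is independent.

Now let $\varphi$ be unsatisfiable and let $U$ be independent. We play the split game with the padding digits as shared randomness, which does not increase the value. On outcome $o$, player $j$ knows $x_j(o)$, $y_j(o)$ and $c_j(o)$. Let
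\[
\theta_j(o)=\min\{c_j(v):\ v\in U,\ \lev(v)=j,\ x_j(v)=x_j(o),\ y_j(v)=y_j(o)\},
\]
where $\min\emptyset=\infty$. She answers $1$ exactly when $\theta_j(o)<c_j(o)$.

Suppose that round $i$ produces an outcome $o$ with $u=(i,o)\in U$. If a player $j>i$ answered $1$, the vertex $v$ attaining $\theta_j(o)$ would satisfy~\eqref{eq:arc}, contrary to independence. Moreover $\theta_i(o)\le c_i(o)$, so player $i$ answers $1$ unless $c_i(o)=\theta_i(o)$. The event $c_i=\theta_i$ has probability at most $1/k$ in round $i$, because $c_i$ is independent of $(x_i,y_i)$. Hence the winning probabilities sum to at least $\omega(U)-1$. Lemmas~\ref{lem:basic} and~\ref{lem:split} give $\omega(U)-1\le q^2+3$.
\end{proof}

The second property will limit the revenue from selling a consumer items that were not meant for her. Let $\Out(u)=\{v:u\to v\}$. Call $T\subseteq V$ \emph{unnested} if there are no $u,v\in T$ with $\lev(u)<\lev(v)$ and $\Out(u)\supseteq\Out(v)$.

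\begin{lemma}\label{lem:nest}
Every unnested set has weight at most $2$.
\end{lemma}

\begin{proof}
Let $T$ be unnested, and let $O_i$ be the set of outcomes $o$ such that $\Out(i,o)=\Out(u)$ for some $u\in T$ of level $i$. By~\eqref{eq:arc}, $\Out(i,o)\supseteq\Out(i',o)$ for $i<i'$. So $O_1,\dots,O_k$ are pairwise disjoint. Also, membership in $O_i$ does not depend on $b_1,\dots,b_i$.

Define an auxiliary round $0$, in which $w_1,\dots,w_k$ are independent challenges to one uniformly random term, and let $\Pr_i$ denote probability in round $i$. The tuple $(w_{i+1},\dots,w_k)$ has the same distribution in rounds $i$ and $0$. Given the questions, the pairs $(a_j,b_j)$ are independent. Each $a_j$ is then within total variation distance $\eta$ of uniform, by the encoding property for the rectangles $A'\times A$. In either round, replacing $a_1,\dots,a_i$ by fresh uniform elements therefore changes the probability of $O_i$ by at most $k\eta$. After this replacement the two probabilities are equal. Thus
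\[
\omega(T)\le\sum_{i=1}^k\Pr\nolimits_i[O_i]\le\sum_{i=1}^k\big(\Pr\nolimits_0[O_i]+2k\eta\big)\le1+2k^2\eta\le2.\qedhere
\]
\end{proof}

The third property describes the arcs by four comparisons, three of which are linear orders.

\begin{lemma}\label{lem:orders}
In time $\poly(|V|)$ we can compute linear orders $\prec_1,\prec_2,\prec_3$ on $V$ and integers $\lo(u)\le\hi(u)$ for $u\in V$, such that for distinct $u,v$,
\[
u\to v\iff u\prec_1v,\quad u\prec_2v,\quad u\prec_3v\quad\text{and}\quad\lo(u)\le\hi(v).
\]
\end{lemma}

\begin{proof}
Consider the prefix tree of strings over $A$ of length at most $k$, and store each $u$ at the node $y_{\lev(u)}(u)$. The first two conditions of~\eqref{eq:arc} say that the node of $v$ is a proper ancestor of the node of $u$. Fix an order on the children of each node and on the vertices stored there. Let $\prec_1$ be the postorder: at each node, list the subtrees of the children and then the stored vertices. Let $\prec_2$ be the postorder obtained after reversing all the fixed orders. The two postorders disagree on vertices stored at the same node or at incomparable nodes, and both put descendants first. So the first two conditions hold exactly when $u\prec_1v$ and $u\prec_2v$.

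Let $\prec_3$ list the vertices by decreasing $x(u)$, with ties broken by $\prec_1$. Given $u\prec_1v$, we have $u\prec_3v$ exactly when $x(v)\le x(u)$.

Let $\lo(u)$ be the lexicographic rank of $x(u)$ in $(A\times[k])^k$, and let $\hi(u)$ be the largest rank of a string with prefix $x_{\lev(u)}(u)$. The strings with a given prefix are consecutive. So, given $x(v)\le x(u)$, the third condition of~\eqref{eq:arc} is equivalent to $\lo(u)\le\hi(v)$.
\end{proof}

\subsection{From the Graph to a Pricing Instance}

Let $t=d-3$, $n=|V|^t$ and $K=k^t$.

\paragraph{\underline{Step 1:} Taking a lexicographic power}
The graph $G^s$ has vertices $\bu=(u_1,\dots,u_s)\in V^s$ with weights $\omega(\bu)=\prod_i\omega(u_i)$. For $\bu\ne\bv$, it has an arc $\bu\to\bv$ if $u_i\to v_i$ at the first index $i$ where they differ. The graph $G^0$ is a single vertex of weight $1$.

The maximum weight of an independent set in $G^s$ is $\alpha^s$. Indeed, a Cartesian power of an independent set is independent. Conversely, the first entries of an independent set of $G^s$ are independent in $G$, and the continuations of each first entry are independent in $G^{s-1}$.

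\paragraph{\underline{Step 2:} Embedding the power}
All $t$ factors can share the three linear orders.

\begin{lemma}\label{lem:embed}
In time $\poly(n)$ we can compute points $\Con_\bu,\Item_\bu\in\mathbb R_{\ge0}^{t+3}$, for $\bu\in V^t$, such that $\Con_\bu\le\Item_\bv$ if and only if $\bu=\bv$ or $\bu\to\bv$.
\end{lemma}

\begin{proof}
For $j=1,2,3$, let $\Con_\bu[j]=\Item_\bu[j]$ be the rank of $\bu$ in the lexicographic order induced by $\prec_j$. For $s\in[t]$, let
\[
\Con_\bu[3+s]=(u_1,\dots,u_{s-1},\lo(u_s)),\qquad
\Item_\bu[3+s]=(u_1,\dots,u_{s-1},\hi(u_s)).
\]
These tuples are ordered lexicographically, using $\prec_1$ on $V$, and then replaced by their ranks.

Clearly $\Con_\bu\le\Item_\bu$. Suppose that $\bu$ and $\bv$ first differ at index $s$. By Lemma~\ref{lem:orders}, the inequalities in coordinates $1,2,3$ and $3+s$ all hold exactly when $u_s\to v_s$. In that case the inequality in every other coordinate $3+s'$ holds as well. For $s'<s$ this is because $\lo(u_{s'})\le\hi(u_{s'})$, and for $s'>s$ it is because $u_s\prec_1v_s$.
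\end{proof}

\paragraph{\underline{Step 3:} Choosing the budgets}
Let $\rk(\bu)\in[K]$ be the lexicographic rank of the level vector $(\lev(u_1),\dots,\lev(u_t))$. Put
\[
B_\bu=K^{K-\rk(\bu)}\ \text{ for \UDP},\qquad B_\bu=K^{\rk(\bu)}\ \text{ for \SMP}.
\]
For each $\bu\in V^t$, create the item $\Item_\bu$ and a group of $\lceil n\omega(\bu)\rceil K^K/B_\bu$ consumers at $\Con_\bu$, each with budget $B_\bu$. This is a $d$-dimensional instance with $n$ items and $m\le n^2K^K$ consumers.

\begin{lemma}\label{lem:revenue}
In both problems, $\displaystyle\alpha^t\le\frac{\opt}{nK^K}\le3(t+1)\alpha^t$.
\end{lemma}

\begin{proof}
Given prices, let $\rho(\bu)\in[0,1]$ be the fraction of her budget that a consumer in group $\bu$ pays. The revenue divided by $nK^K$ lies between $\sum_\bu\omega(\bu)\rho(\bu)$ and $1+\sum_\bu\omega(\bu)\rho(\bu)$.

For the lower bound, take an independent set $U$ of $G^t$ with weight $\alpha^t$. Price $\Item_\bu$ at $B_\bu$ for $\bu\in U$. Price the other items at $\infty$ for \UDP{} and at $0$ for \SMP. By Lemma~\ref{lem:embed}, $\rho(\bu)=1$ for all $\bu\in U$.

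For the upper bound, fix any prices. We partition the consideration set $S(\bu)$ of group $\bu$ into $S_{t+1}(\bu)=\{\Item_\bu\}$ and the sets
\[
S_s(\bu)=\{\Item_\bv:\ v_i=u_i\text{ for all }i<s,\ \ v_s\in\Out(u_s)\},\qquad s\in[t].
\]
Let $F_s(\bu)$ be the minimum price in $S_s(\bu)$ for \UDP{} (infinite if the set is empty), and the total price of $S_s(\bu)$ for \SMP. Call $\bu$ \emph{$s$-tight} if its consumers buy and
\begin{equation}\label{eq:tight}
B_\bu/K<F_s(\bu)\le B_\bu.
\end{equation}
For \UDP{} we also require that their bill equals $F_s(\bu)$. A vertex that is not $s$-tight for any $s\in[t+1]$ has $\rho(\bu)\le(t+1)/K$. The total weight is $K$, so these vertices contribute at most $t+1$ to $\sum_\bu\omega(\bu)\rho(\bu)$.

We claim that
\begin{equation}\label{eq:star}
\text{no two $s$-tight vertices $\bu,\bv$ satisfy }\rk(\bu)<\rk(\bv)\text{ and }S_s(\bv)\subseteq S(\bu).
\end{equation}
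In \UDP, the bill of $\bu$ would be at most $F_s(\bv)\le B_\bv\le B_\bu/K$. In \SMP, it would be at least $F_s(\bv)>B_\bv/K\ge B_\bu$. Either contradicts the tightness of $\bu$.

The prefixes of length $s-1$ of the $s$-tight vertices form an independent set in $G^{s-1}$, since an arc from the prefix of $\bu$ to the prefix of $\bv$ would violate~\eqref{eq:star}. So these prefixes have total weight at most $\alpha^{s-1}$. In particular, the $(t+1)$-tight vertices have weight at most $\alpha^t$.

Now let $s\le t$ and fix one such prefix. Let $T$ be the set of entries $u_s$ of the $s$-tight vertices with this prefix. By~\eqref{eq:star}, $T$ is unnested, so $\omega(T)\le2$ by Lemma~\ref{lem:nest}. Once $u_s$ is also fixed, $F_s(\bu)$ is determined, and~\eqref{eq:tight} holds for at most one value of $\rk(\bu)$. This determines the levels of $u_{s+1},\dots,u_t$, and the continuations with given levels have total weight $1$. Hence the $s$-tight vertices have weight at most $2\alpha^{s-1}$.

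Adding up and using $\alpha\ge1$, we get
\[
\frac{\opt}{nK^K}\le1+(t+1)+\alpha^t+2\sum_{s=1}^t\alpha^{s-1}\le3(t+1)\alpha^t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemmas~\ref{lem:gap} and~\ref{lem:revenue}, we can decide whether $\varphi$ is satisfiable from any approximation of $\opt$ with ratio less than
\[
\Delta=\frac1{3(t+1)}\Big(\frac{\Gamma}{q^2+4}\Big)^t.
\]
For fixed $h$ we have $q=O(\log\Gamma)$, so $\Delta=\Gamma^{t-o(1)}$ as $r\to\infty$. Given $W$ and the encoding, the instance is built in time polynomial in $K^K$ and $|V|=k(k|A|^2)^k$.

(a) Take $h=2$, let $r$ be a constant, and use Lemma~\ref{lem:enc}(a). Then $k$, $K$ and $1/\eta$ are bounded, so the reduction takes polynomial time. By the choice of $r$, the gap $\Delta$ can be made larger than any given constant.

(b) Choose $\delta>0$ with $(1+2\delta)(1-\epsilon/t)<1$. Choose $h$ with $h^2+2h\le(1+\delta)(h^2-2)$, so that $k\le\Gamma^{1+\delta}$. Let $r$ be the least positive integer with $\Gamma^\delta\ge\log^2\nu$. Then $r=O(\log\log\nu)$, and $\Gamma$, $k$, $K$ and $1/\eta$ are polylogarithmic in $\nu$. Lemma~\ref{lem:enc}(b), with $\kappa=O(r\log\nu)$, gives $\log|A|=O(\log^2\nu)$. The reduction takes time $2^{\poly\log\nu}$, and
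\[
\log n=O(k\log^2\nu)=O(\Gamma^{1+2\delta}),\qquad
\log(m+n)=O(\log n+K\log K)=O(\Gamma^{t(1+2\delta)}).
\]
So both $\log^{t-\epsilon}n$ and $\log^{1-\epsilon}(m+n)$ are $O(\Gamma^{t(1+2\delta)(1-\epsilon/t)})=o(\Delta)$. A polynomial-time algorithm with either ratio would decide 3SAT in time $2^{\poly\log\nu}$.
\end{proof}

\section{Open Problems}

For $d\ge4$, under the assumption of Theorem~\ref{thm:hard}(b), the best exponent of $\log n$ lies in $[d-3,d]$ for $d$-\UDP{} and in $[d-3,d+1]$ for $d$-\SMP. We do not know its exact value, or whether it is the same for the two problems. Our reduction says nothing about $d\le3$. Is there a constant-factor approximation for $d=3$? The question of a \textsf{PTAS} for $d=2$, raised in~\cite{CENS}, is also not settled here.

\appendix
\section{Proofs Omitted from Section~\ref{sec:hard}}

\subsection{Proof of Lemma~\ref{lem:pcp}}\label{app:pcp}

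\begin{theorem}[Samorodnitsky and Trevisan~\cite{ST}]
For every integer $h\ge1$ and every $\zeta>0$, 3SAT has a polynomial-time non-adaptive PCP verifier with the following properties. It uses $O(\log\nu)$ random bits and reads $h^2+2h$ bits of the proof. For each random string it accepts at most $2^{2h}$ answer patterns. Its completeness is at least $1-\zeta$, and its soundness error is at most $2^{-h^2}+\zeta$.
\end{theorem}

Take $\zeta=2^{-h^2}$, run the verifier $r$ times independently, and accept if all runs accept. Let $M=\nu^{O(r)}$ be the number of random strings. The variables are the bits of the proof. For every random string and every accepting answer pattern, put into $W$ the term stating that the queried bits have this pattern. Each term has at most $q$ literals, and $|W|\le2^{2hr}M$.

The number of terms satisfied by a proof equals the number of random strings on which it is accepted. If $\varphi$ is satisfiable, this is at least $2^{-r}M$ for some proof. Otherwise it is at most $2^{(1-h^2)r}M$ for every proof.

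If $|W|<2^{-r}M$, we report that $\varphi$ is unsatisfiable. Otherwise put $\sigma=2^{(1-h^2)r}M/|W|$ and $k=\lceil1/\sigma\rceil$. Then $\Gamma\le1/\sigma\le2^q$, so $\Gamma\le k\le2^q$ and $1/k\le\sigma\le2/k$. The satisfied fraction is at least $\Gamma\sigma\ge\Gamma/k$ in the first case, and at most $\sigma\le2/k$ in the second.\qed

\subsection{Proof of Lemma~\ref{lem:enc}}\label{app:enc}

An expectation without a subscript is over a uniformly random pair. Suppose that $1+\chi$ is a positive multiple of the indicator function of a set $D$ of pairs, and that $|\E[\chi]|<1$. Then $D$ is nonempty, and $\E_D[f](1+\E[\chi])=\E[f]+\E[\chi f]$ for every function $f$. So, if $|f|\le1$,
\begin{equation}\label{eq:cond}
\big|\E_D[f]-\E[f]\big|\le\big|\E[\chi f]\big|+\big|\E[\chi]\big|.
\end{equation}
Note that $\rset(A)$ contains the constant function $1$, and that all its members take values in $[-1,1]$.

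\paragraph{Part (a)}
Choose a prime $P$ with $|\Sigma|\le P\le2|\Sigma|$, and regard $\Sigma$ as a subset of $\mathbb F_P$. For an integer $e>2$ to be chosen, let $A=\mathbb F_P^e$ and $D_w=\{(a,b):\langle a,b\rangle=w\}$.

For a nontrivial additive character $\psi$, the matrix $(\psi(\langle a,b\rangle))_{a,b}$ has orthogonal rows of norm $P^{e/2}$. Hence $|\E[\psi(\langle a,b\rangle)\mathbf 1_R]|\le P^{-e/2}$ for every rectangle $R$. The function
\[
\chi=P\,\mathbf 1_{D_w}-1=\sum_{\psi\ne1}\psi(\langle a,b\rangle-w)
\]
therefore satisfies $|\E[\chi g]|\le P^{1-e/2}\le2^{1-e/2}$ for all $g\in\rset(A)$. By~\eqref{eq:cond}, we have $|\E_{D_w}[g]-\E[g]|\le2^{2-e/2}$ for all such $g$.

An intersection of rectangles is a rectangle, so $\rset(A)$ is closed under products, and the same bound holds for every power $g^i$. By the Weierstrass theorem, some polynomial $\sum_i\beta_ix^i$, depending only on $\eta$, is within $\eta/4$ of $x_+$ on $[-1,1]$. Thus
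\[
\big|\E_{D_w}[g_+]-\E[g_+]\big|\le\frac\eta2+2^{2-e/2}\sum_i|\beta_i|.
\]
This is at most $\eta$ for some $e$ depending only on $\eta$, and then $|A|=\poly(|\Sigma|)$.

\paragraph{Part (b)}
We first encode one bit. Put $\xi=\eta/(4\kappa)$, $J=\xi^{-2}$ and $N=8J^2$. Let $\rset_J$ be the set of averages of $J$ functions of the form $\pm\mathbf 1_R$ on $[N]\times[N]$. Then $|\rset_J|\le2^{(2N+1)J}$. For a uniformly random $\chi:[N]\times[N]\to\{-1,1\}$ and a fixed $g\in\rset_J$, Hoeffding's inequality gives
\[
\Pr_\chi\big[\,|\E[\chi g_+]|>\xi\,\big]\le2\exp(-\xi^2N^2/2)=2\exp(-4NJ).
\]
By the union bound, some $\chi$ has $|\E[\chi g_+]|\le\xi$ for all $g\in\rset_J$. Exhaustive search finds one in time $2^{\poly(1/\xi)}$.

Any $g\in\rset([N])$ is the mean of a distribution on the functions $\pm\mathbf 1_R$. The average of $J$ independent samples from this distribution has variance at most $1/J$ at each point. So some $g'\in\rset_J$ has $\E|g-g'|\le\xi$, and therefore $|\E[\chi g_+]|\le2\xi$. By~\eqref{eq:cond}, applied to $\chi$ and $-\chi$, the sets $\chi^{-1}(1)$ and $\chi^{-1}(-1)$ form an encoding of $\{-1,1\}$ with error $4\xi=\eta/\kappa$.

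Finally, regard $\Sigma$ as a subset of $\{-1,1\}^\kappa$. Let $A=[N]^\kappa$ and
\[
D_w=\{(a,b):\ \chi(a[i],b[i])=w[i]\text{ for all }i\in[\kappa]\}.
\]
These sets are nonempty and pairwise disjoint. We pass from the uniform distribution on $D_w$ to that on $A\times A$ by changing the distribution of the independent pairs $(a[i],b[i])$ one at a time. When all the other pairs are fixed, a function in $\rset(A)$ restricts to a function in $\rset([N])$. So each of the $\kappa$ changes moves the expectation of $g_+$ by at most $\eta/\kappa$. We obtain an $\eta$-encoding with $\log|A|=\kappa\log N=O(\kappa\log(\kappa/\eta))$.\qed

\end{document}
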